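\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{prob}{Problem}[section]
\newtheorem{question}{Question}[section]
\numberwithin{equation}{section}
\newenvironment{proclaim}[1]{\par\medskip\noindent{\bf #1}\ \sl}{\rm\par\medskip}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cR}{\mathcal R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Aff}{Aff}

\title{Fibre bundles as cusps of negatively curved manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the closed aspherical manifolds which occur as cross-sections of cusps in sectional curvature $K\le -1$. We show that this class is closed under taking bundles with negatively curved fibres, and affine bundles with non-positively curved fibres. There is no condition on the monodromy or on characteristic classes.

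In particular, a closed $4$-manifold which fibres over a surface is a cusp cross-section of a complete $5$-manifold of finite volume with $K\le-1$ if and only if it is aspherical.

We also discuss proper actions of iterated extensions of surface groups and free abelian groups, and Zariski open subsets of complex varieties.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

A simply connected, complete Riemannian manifold of sectional curvature $K\le0$ is called a Hadamard manifold. A group which acts properly and co-compactly on such a manifold consists of semi-simple isometries, and this restricts the group severely (see \cite{BH}). Much less is known when parabolic isometries are present. The basic case is a group which acts freely, properly and co-compactly on each horosphere centered at one point at infinity. The quotient is then $\R\times B$ for a closed aspherical manifold $B$.

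In this paper manifolds and bundles are smooth, and bases and fibres are connected. A {\it cusp} on a closed manifold $B$ is a metric $dr^2+b_r$ on $(-\infty,0]\times B$ whose curvature is bounded above by a negative constant and whose slices are uniformly convex (see subsection \ref{cusps}). We say that $B$ is a {\it cusp cross-section} of a complete manifold if some end of that manifold has a neighborhood isometric to a cusp on $B$. Our subject is the following problem.

\begin{prob}\label{problem}
Which closed aspherical manifolds are cusp cross-sections of complete manifolds of finite volume with $K\le-1$?
\end{prob}

The realization problem for ends, under various curvature bounds, is surveyed by Belegradek \cite{Be2}. Fujiwara--Shioya \cite{FS} ask it for aspherical manifolds in curvature $-1\le K<0$. By Ontaneda's hyperbolization \cite{O}, the main issue is to find a suitable metric on $\R\times B$.

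If $B$ has a metric $b$ with $K\le0$, one can take the warped product $dr^2+e^{2r}b$ of Bishop--O'Neill \cite{BO}. In pinched negative curvature the manifolds which carry cusps are the infranilmanifolds (see \cite{BK}). Metrics with $-1\le K<0$ were constructed by Nguyen Phan \cite{NP} for Sol $3$-manifolds, by Belegradek \cite{Be1} for a class which includes certain circle bundles over complex hyperbolic manifolds, and by Fujiwara--Shioya \cite{FS} for certain graph manifolds. These constructions start from metrics on $B$, or on pieces of $B$, which are locally homogeneous or non-positively curved.

A surface bundle over a surface has no such structure in general. If the monodromy contains a Dehn twist, then by Kapovich--Leeb \cite{KL} its fundamental group has no proper semi-simple action on a Hadamard space. As far as we know, Problem \ref{problem} was open for surface bundles over surfaces. We settle it for them and for iterated bundles in all dimensions. We do not solve it for arbitrary aspherical manifolds.

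Call a bundle with closed fibres of positive dimension {\it admissible} if it has a smooth family of metrics on the fibres satisfying one of the following conditions.
\begin{enumerate}
\item[(a)] The fibres have dimension at least $2$ and $K<0$.
\item[(b)] The fibres have $K\le0$, and there is a connection on the bundle whose parallel transport preserves their Levi-Civita connections.
\end{enumerate}
All circle bundles, all bundles of aspherical closed surfaces, and all affine torus bundles are admissible (Lemma \ref{examples}). Our main result is the following.

\begin{proclaim}{Theorem \ref{main}.}
Let $E\to B$ be an admissible bundle over a closed manifold. If $B$ has a cusp, then $E$ has a cusp.
\end{proclaim}

A {\it tower} is a closed manifold $B_m$, $m\ge1$, with a sequence of admissible bundles $B_m\to\cdots\to B_1\to B_0=\{\mathrm{point}\}$. Note that $B_1$ may be any closed manifold with $K\le 0$.

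\begin{proclaim}{Theorem \ref{tower}.}
If $B$ is a tower, then $\R\times B$ has a complete metric $dr^2+b_r$ with $K\le-1$, which is a cusp for $r\le0$ and an exponentially warped product for large $r$. The slices lift to horospheres in the universal cover.
\end{proclaim}

Together with Ontaneda's construction, this answers Problem \ref{problem} for $4$-manifolds which fibre over surfaces. For higher dimensions see Corollary \ref{volume}.

\begin{proclaim}{Corollary \ref{four}.}
Let $B$ be a closed $4$-manifold which fibres over a surface. The following are equivalent.
\begin{enumerate}
\item $B$ is aspherical.
\item $\R\times B$ has a complete metric with $K\le-1$.
\item $B$ is a cusp cross-section of a complete $5$-manifold of finite volume with $K\le-1$.
\end{enumerate}
\end{proclaim}

One cannot also ask for a lower curvature bound in (3). Such a bound forces the simplicial volume of $B$ to vanish (\cite{Gro}, see also \cite{Be2}), while it is positive if the base and the fibre are hyperbolic \cite{HK}.

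We also obtain proper actions of a large class of groups. The following is contained in Corollary \ref{groups} and Proposition \ref{sharp}. We write $\cd$ for the cohomological dimension.

\begin{thm}
Suppose $G\neq1$ has a finite series of normal subgroups whose factors are closed hyperbolic surface groups or finitely generated free abelian groups.
\begin{enumerate}
\item $G$ acts properly on a Hadamard manifold of dimension $\cd G+1$ with $K\le-1$.
\item If some non-trivial central element of $G$ vanishes in $H_1(G;\R)$, then $G$ does not act properly on any proper $\mathrm{CAT}(0)$ space of smaller dimension.
\end{enumerate}
\end{thm}

Part (2) uses the theorem of Fujiwara--Shioya--Yamagata \cite{FSY} that invariance of horospheres costs one dimension. Part (1) says that one extra dimension is enough.

To prove Theorem \ref{main}, we keep the cusp of the base and multiply the metric of the fibres by $h(r)^2$, where $h$ tends to $0$ very fast as $r\to-\infty$. Connection metrics with warped fibres were used to produce negative curvature by Anderson \cite{An} for vector bundles, and in \cite{Be1} for circle bundles. There the parallel transport is isometric. Here it is not, and the variation of the fibres produces a curvature term of size $1/h$, which becomes worse as the fibres shrink. It is absorbed by the product of two negative terms: the curvature of the fibres, of size $1/h^2$, and the curvature of the mixed planes, which convexity of the slices lets us make as large as we please. In case (b) the bad term vanishes.

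\section{Cusps and bundles}

\subsection{Cusps}\label{cusps}
Let $B$ be a closed manifold and $b_r$ a smooth family of metrics on $B$. For the metric $g=dr^2+b_r$ we have $\Hess r=\frac12\partial_rb_r$. We call $g$ a {\it cusp} on $B$ if it is defined on $(-\infty,0]\times B$ and there is $\kappa\in(0,1]$ such that
\begin{equation}\label{cuspdef}
K_g\le-\kappa,\qquad \tfrac12\partial_rb_r\ge\kappa\, b_r .
\end{equation}
A point has a cusp, since both conditions are empty. The second condition gives
\begin{equation}\label{decay}
b_r\le e^{2\kappa r}b_0\qquad(r\le0),
\end{equation}
so a cusp has finite volume if $\dim B\ge1$. A constant multiple of a cusp is again a cusp, after a linear change of $r$.

\subsection{Completing a cusp}
The next lemma is of a standard type (cf.\ \cite{BK}, \cite{Be1}). We include a proof.

\begin{lem}\label{complete}
A cusp on $B$, $\dim B\ge1$, extends to a complete metric on $\R\times B$ of the form $dr^2+\hat b_r$, whose curvature is bounded above by a negative constant, and such that $\hat b_r=e^{2\lambda r}b$ for large $r$, for some $\lambda>0$ and some metric $b$.
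\end{lem}

\begin{proof}
Extend $b_r$ to a smooth family of metrics for $r\in\R$ which is constant for $r\ge1$. Put $g=dr^2+b_r$, and let $L=\frac12b_r^{-1}\partial_rb_r$ be the shape operator of the slices. Choose $\epsilon>0$ such that $K_g<0$ and $L>0$ on $[0,\epsilon]\times B$. Let $\theta(r)$ be a smooth non-decreasing function which is $0$ for $r\le0$ and $\lambda$ for $r\ge\epsilon$. Put
\[
w(r)=\exp\int_0^r\theta,\qquad \hat g=dr^2+w^2b_r .
\]
Then $w\ge1$, and $\hat g$ is complete because $B$ is compact.

Every tangent plane has a $\hat g$-orthonormal basis $\alpha\partial_r+\beta U/w$, $V/w$, where $U,V$ are $b_r$-orthonormal and $\alpha^2+\beta^2=1$. (If $\dim B=1$, then $\beta=0$.) Let $\sigma$ be the span of $U,V$. Write the $g$-curvature of the orthonormal pair $\alpha\partial_r+\beta U$, $V$ as $\alpha^2k_1+2\alpha\beta k_2+\beta^2k_3$. The shape operator for $\hat g$ is $L+\theta$. By the Riccati, Codazzi and Gauss equations, the corresponding coefficients for $\hat g$ are
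\begin{align*}
\hat k_1&=k_1-2\theta\, b_r(LV,V)-\theta'-\theta^2,\\
\hat k_2&=k_2/w,\\
\hat k_3&=k_3/w^2-(1-w^{-2})\det L|_\sigma-\theta\operatorname{tr}L|_\sigma-\theta^2 .
\end{align*}
Here $L|_\sigma$ is the restriction of the form $b_r(L\cdot,\cdot)$ to $\sigma$.

On $[0,\epsilon]\times B$ we get
\[
K_{\hat g}\le\alpha^2k_1+2\alpha(\beta/w)k_2+(\beta/w)^2k_3<0,
\]
because the middle expression is a positive multiple of a sectional curvature of $g$. This set is compact. On $[\epsilon,\infty)\times B$ the $k_i$ and $L$ are bounded independently of $\lambda$. Hence $K_{\hat g}\le-\lambda^2+c(1+\lambda)$ there, with $c$ independent of $\lambda$. Take $\lambda$ large.
\end{proof}

\subsection{Admissible bundles}
By a connection on a bundle we mean a smooth horizontal distribution. The fibres are closed, so parallel transport exists. For a closed flat manifold $F$, let $\Aff(F)$ be its group of affine diffeomorphisms.

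\begin{lem}\label{examples}
The following bundles are admissible.
\begin{enumerate}
\item Bundles with flat fibre $F$ and structure group $\Aff(F)$.
\item Circle bundles, and bundles whose fibre is a closed aspherical surface.
\item Bundles whose structure group is the isometry group of a closed manifold with $K\le0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The metrics on $F$ which are parallel for its flat connection form a convex set, invariant under $\Aff(F)$. A partition of unity on the base gives a family of such metrics on the fibres. Any principal $\Aff(F)$-connection then satisfies (b).

(2) If $F$ is a circle, a torus or a Klein bottle, then $\Aff(F)\to\Diff(F)$ is a homotopy equivalence (see \cite{EE} for the surfaces), and (1) applies. If $\chi(F)<0$, take any family of metrics on the fibres and replace each by the hyperbolic metric in its conformal class. The conformal factor solves $\Delta u=K+e^{2u}$. The linearization $\Delta-2e^{2u}$ is invertible, so the new family is smooth, and (a) holds.

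(3) Any principal connection satisfies (b).
\end{proof}

\section{Curvature of a bundle with short fibres}

In this section $\pi:E\to B$ is an admissible bundle and $g_N=dr^2+b_r$ is a cusp on $N=(-\infty,0]\times B$, with constant $\kappa$. Let $f$ be the family of metrics on the fibres. Fix a connection, which is arbitrary in case (a) and is the given one in case (b). By compactness of $E$ there is $k\ge0$ such that all fibres satisfy $K_f\le-k$, and $k>0$ in case (a). Put $\delta=1$ in case (a) and $\delta=0$ in case (b).

Pull $f$ and the connection back to the bundle
\[
\Pi:P=(-\infty,0]\times E\to N .
\]
Then $TP=\mathcal H\oplus\mathcal V$, with $\partial_r$ in the horizontal bundle $\mathcal H$. For a smooth function $\phi(r)$ put
\[
h=e^\phi,\qquad p=\phi',\qquad g=\Pi^*g_N+h^2f ,
\]
where $\mathcal H$ and $\mathcal V$ are orthogonal. Thus $\Pi$ is a Riemannian submersion. We write $\la\cdot,\cdot\ra$, $|\cdot|$ and $\nabla$ for the metric $g$, its norm and its Levi-Civita connection. The letters $X,Y,Z$ denote horizontal lifts of vector fields on $N$, and $U,V,W$ denote vertical fields.

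\subsection{Tensors which do not depend on $\phi$}
Let $\Omega(X,Y)$ be the vertical part of $[X,Y]$. Define an $f$-symmetric endomorphism $S_X$ of $\mathcal V$ by
\[
2f(S_XU,V)=Xf(U,V)-f([X,U],V)-f(U,[X,V]).
\]
Define a linear connection $D$ on $\mathcal H\oplus\mathcal V$ as follows. On $\mathcal H=\Pi^*TN$ it is the pull-back of the Levi-Civita connection of $g_N$. On $\mathcal V$ we put $D_XU=[X,U]+S_XU$, and $D_UV$ is the Levi-Civita derivative of $f$ in the fibre.

Since $f$ and the connection are pulled back from $E$, we have
\begin{equation}\label{radial}
S_{\partial_r}=0 .
\end{equation}
In case (b) we also have
\begin{equation}\label{parallel}
D_US=0 .
\end{equation}
Indeed, the flow of $X$ maps fibres to fibres by affine maps. So the pull-backs of $f$ under this flow are parallel along each fibre, and so is their derivative $2f(S_X\cdot,\cdot)$.

Choose a continuous function $C=C(r)\ge1$ which bounds the norms of $S$, $\Omega$, $DS$ and $D\Omega$ on $\{r\}\times E$, measured by $\Pi^*g_N+f$. We have no control of $C(r)$ as $r\to-\infty$. What matters is that it does not depend on $\phi$.

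\subsection{O'Neill's tensors}
From now on assume
\begin{equation}\label{small}
p\ge1,\qquad hp\le1 .
\end{equation}
In particular $h\le1$. The letter $c$ denotes constants which depend only on $\dim E$, and $O(t)$ denotes a quantity of absolute value at most $ct$ when all arguments have $g$-length at most $1$.

Let $A$ and $T$ be O'Neill's tensors of $\Pi$ (see \cite{ON} or \cite[9.C]{Bes}). The Koszul formula gives
\begin{equation}\label{koszul}
\begin{gathered}
A_XY=\tfrac12\Omega(X,Y),\qquad T_UX=S_XU+(X\phi)U,\\
(\nabla_XU)^{\mathcal V}=D_XU+(X\phi)U,\qquad(\nabla_UV)^{\mathcal V}=D_UV,\qquad(\nabla_UX)^{\mathcal H}=A_XU .
\end{gathered}
\end{equation}
The other components are determined by $\la A_XU,Y\ra=-\la A_XY,U\ra$ and $\la T_UV,X\ra=-\la T_UX,V\ra$. Vertical vectors satisfy $|U|=h|U|_f$, while the norm of an endomorphism of $\mathcal V$ is the same for $f$ and $g$. Hence $|A|\le cCh$ and $|T|\le c(C+p)$. By \eqref{small},
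\begin{equation}\label{AT}
|A|^2\le cC^2,\qquad |A|\,|T|\le cC^2 .
\end{equation}

Differentiating \eqref{koszul}, we obtain
\begin{align}
\la(\nabla_XT)_UV,Y\ra&=-\Hess\phi(X,Y)\la U,V\ra-\la(D_XS)_YU,V\ra\notag\\
&=-\Hess\phi(X,Y)\la U,V\ra+O(C),\label{d1}\\
\la(\nabla_UT)_VW,X\ra&=-\la(D_US)_XV,W\ra+\la T_V(A_XU),W\ra\notag\\
&=O(\delta C/h+C^2),\label{d2}\\
\la(\nabla_UA)_XY,V\ra&=\tfrac12\la(D_U\Omega)(X,Y),V\ra-\la A_{A_XU}Y+A_X(A_YU),V\ra\notag\\
&=O(C^2),\label{d3}\\
\la(\nabla_ZA)_XY,U\ra&=\tfrac12\la(D_Z\Omega)(X,Y),U\ra+(Z\phi)\la A_XY,U\ra\notag\\
&=O(C).\label{d4}
\end{align}
In \eqref{d2} the factor $1/h$ appears because $|U|_f=|U|/h$, and the factor $\delta$ is due to \eqref{parallel}. In \eqref{d3} the factor $1/h$ is cancelled, since $(D_U\Omega)(X,Y)$ is a vertical vector and is measured by $g$. In \eqref{d4} we used $hp\le1$.

\subsection{The sectional curvature}
Regard the curvature tensor of $g$ as a symmetric bilinear form $\cR$ on $\Lambda^2TP$, so that $\cR(u\wedge v,u\wedge v)$ is the sectional curvature for orthonormal $u,v$. Let $\cR^N$ and $\cR^F$ be the forms of the base and of the fibres, the latter with the metric $h^2f$. O'Neill's equations \cite[Theorem 9.28]{Bes} are
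\begin{align}
\cR(X\wedge Y,X\wedge Y)&=\cR^N(X\wedge Y,X\wedge Y)-3|A_XY|^2,\label{R1}\\
\cR(U\wedge V,U\wedge V)&=\cR^F(U\wedge V,U\wedge V)-\la T_UU,T_VV\ra+|T_UV|^2,\label{R2}\\
\cR(X\wedge U,Y\wedge V)&=\la(\nabla_XT)_UV,Y\ra-\la T_UX,T_VY\ra\notag\\
&\quad+\la(\nabla_UA)_XY,V\ra+\la A_XU,A_YV\ra,\label{R3}\\
\cR(X\wedge Y,Z\wedge U)&=\la(\nabla_ZA)_XY,U\ra+\la A_XY,T_UZ\ra\notag\\
&\quad-\la A_YZ,T_UX\ra-\la A_ZX,T_UY\ra,\label{R4}\\
\cR(U\wedge V,X\wedge Y)&=\la(\nabla_UA)_XY,V\ra-\la(\nabla_VA)_XY,U\ra\notag\\
&\quad+\la A_XU,A_YV\ra-\la A_XV,A_YU\ra\notag\\
&\quad-\la T_UX,T_VY\ra+\la T_VX,T_UY\ra,\label{R5}\\
\cR(U\wedge V,W\wedge X)&=\la(\nabla_VT)_UW,X\ra-\la(\nabla_UT)_VW,X\ra.\label{R6}
\end{align}

\begin{prop}\label{estimate}
There is a constant $c_1$, depending only on $\dim E$, $\kappa$ and $k$, with the following property. If
\begin{equation}\label{conditions}
p\ge4,\qquad\kappa p\ge c_1C^4+1,\qquad p'\ge-p^2/2,\qquad hp\le1
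\end{equation}
for all $r\le 0$, then $K_g\le-\kappa/2$.
\end{prop}

\begin{proof}
Let $u,v$ be orthonormal. Decompose
\[
u\wedge v=\omega_0+\omega_1+\omega_2\in\Lambda^2\mathcal H\oplus(\mathcal H\otimes\mathcal V)\oplus\Lambda^2\mathcal V .
\]
The bivectors $\omega_0$ and $\omega_2$ are decomposable, being the wedge products of the horizontal parts and of the vertical parts of $u,v$. Write $\omega_1=\omega_1'+\omega_1''$ with $\omega_1'\in\partial_r\otimes\mathcal V$ and $\omega_1''\in(\mathcal H\cap\ker dr)\otimes\mathcal V$. Put
\[
a=|\omega_0|,\quad x=|\omega_1'|,\quad y=|\omega_1''|,\quad z=|\omega_2|,\quad s^2=x^2+y^2+z^2 ,
\]
so that $a^2+s^2=1$. We estimate the six blocks of $\cR$.

By \eqref{R1} and \eqref{cuspdef},
\[
\cR(\omega_0,\omega_0)\le-\kappa a^2 .
\]

By \eqref{koszul} and \eqref{radial}, the $\partial_r$-component of $T_UV$ is $-p\la U,V\ra$, and its other components are $O(C)$. Apply \eqref{R2} to an orthonormal basis of the plane of $\omega_2$. We get
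\[
\cR(\omega_2,\omega_2)\le-(kh^{-2}+p^2)z^2+cC^2z^2 .
\]

By \eqref{R3}, \eqref{AT}, \eqref{d1} and \eqref{d3},
\begin{align*}
\cR(X\wedge U,Y\wedge V)=&-(\Hess\phi+d\phi^2)(X,Y)\la U,V\ra\\
&-(X\phi)\la U,S_YV\ra-(Y\phi)\la S_XU,V\ra+O(C^2).
\end{align*}
Here $\Hess\phi+d\phi^2=(p'+p^2)\,dr^2+p\Hess r$. The form $\Hess r$ has $\partial_r$ in its kernel, and is at least $\kappa b_r$ on $\ker dr$. By \eqref{radial}, the two terms containing $S$ only pair $\omega_1'$ with $\omega_1''$. Since $p'+p^2\ge p^2/2$,
\[
\cR(\omega_1,\omega_1)\le-\tfrac12p^2x^2-\kappa py^2+cCpxy+cC^2(x^2+y^2).
\]

By \eqref{R4}, \eqref{AT} and \eqref{d4},
\[
|\cR(\omega_0,\omega_1)|\le cC^2a(x+y).
\]
In the last line of \eqref{R5} all terms containing $d\phi$ cancel, and what remains is $-\la S_XU,S_YV\ra+\la S_XV,S_YU\ra$. With \eqref{AT} and \eqref{d3} this gives
\[
|\cR(\omega_0,\omega_2)|\le cC^2az .
\]
Finally, by \eqref{R6} and \eqref{d2},
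\[
|\cR(\omega_1,\omega_2)|\le c(\delta C/h+C^2)(x+y)z .
\]

Adding these, we find that the sectional curvature of the plane is at most
\begin{align*}
&-\kappa a^2-\tfrac12p^2x^2-\kappa py^2-(p^2+kh^{-2})z^2\\
&\qquad+cCpxy+cC^2as+c\delta C(x+y)z/h+cC^2s^2 .
\end{align*}
We have
\[
cCpxy\le\tfrac14p^2x^2+c^2C^2y^2,\qquad cC^2as\le\frac\kappa2a^2+\frac{c^2C^4}{2\kappa}s^2 .
\]
If $\delta=1$, then $k>0$ and
\[
cC(x+y)z/h\le kh^{-2}z^2+\frac{c^2C^2}{2k}(x^2+y^2).
\]
So, for a suitable $c_1$, the curvature is at most
\[
-\frac\kappa2a^2-\frac14p^2x^2-\kappa py^2-p^2z^2+c_1C^4s^2 .
\]
Since $p\ge4$ and $\kappa\le1$, both $p^2/4$ and $p^2$ are at least $\kappa p$. By \eqref{conditions} the last expression is therefore at most $-\frac\kappa2a^2-s^2\le-\kappa/2$.
\end{proof}

\section{Cusps on bundles}

It remains to satisfy \eqref{conditions} on the whole half-line, however fast $C(r)$ grows.

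\begin{lem}\label{function}
Let $Q:(-\infty,0]\to(0,\infty)$ be continuous. There is a smooth function $\phi$ on $(-\infty,0]$ such that $p=\phi'$ satisfies
\[
p\ge Q,\qquad p'\ge-p^2/2,\qquad e^\phi p\le1 .
\]
\end{lem}

\begin{proof}
Choose a smooth function $m$ with
\[
0<m(t)\le\min\Big\{\frac12,\ \frac{e^t}{\max_{[t,0]}Q}\Big\},
\]
and put $q(r)=\int_{-\infty}^rm(t)\,dt$. For $t\le r$ we have $\max_{[t,0]}Q\ge Q(r)$, so that $0<q(r)\le1/Q(r)$. Put $p=1/q$. Then $p\ge Q$ and $p'=-mp^2\ge-p^2/2$. Let $\phi$ be the primitive of $p$ with $\phi(0)=-\log p(0)$. The function $e^\phi p$ has derivative $e^\phi(p^2+p')>0$ and equals $1$ at $r=0$. So it is at most $1$.
\end{proof}

\begin{thm}\label{main}
Let $E\to B$ be an admissible bundle over a closed manifold. If $B$ has a cusp, then $E$ has a cusp.
\end{thm}

\begin{proof}
We use the notation of section 3. Apply Lemma \ref{function} to $Q=\max\{4,(c_1C^4+1)/\kappa\}$. By Proposition \ref{estimate}, the metric
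\[
g=dr^2+e_r,\qquad e_r=\pi^*b_r+h(r)^2f,
\]
has $K\le-\kappa/2$. Moreover $\frac12\partial_re_r=\frac12\pi^*\partial_rb_r+ph^2f\ge\kappa e_r$. Hence $g$ is a cusp on $E$.
\end{proof}

\begin{thm}\label{tower}
If $B$ is a tower, then $\R\times B$ has a complete metric $dr^2+b_r$ with $K\le-1$, which is a cusp for $r\le0$ and an exponentially warped product for large $r$. The slices lift to horospheres in the universal cover.
\end{thm}

\begin{proof}
A point has a cusp, so $B$ has a cusp by Theorem \ref{main} and induction. Complete it by Lemma \ref{complete}, and rescale so that $K\le-1$.

In the universal cover $\R\times\tilde B$ the lines $\R\times\{x\}$ are geodesics. By \eqref{decay}, the distance from $(t,x)$ to $(t,x_0)$ tends to $0$ as $t\to-\infty$. It follows that $d((r,x),(t,x_0))+t\to r$. So $r$ is the Busemann function of the ray $t\mapsto(-t,x_0)$, and its level sets are horospheres.
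\end{proof}

The same decay shows that every non-trivial element of $\pi_1B$ has translation length $0$, so it is parabolic.

\section{Applications}

\subsection{Manifolds of finite volume}
We use the following output of Ontaneda's hyperbolization \cite[proof of Theorem A]{O}. It is the step which replaces a warped end by a compact piece. It is applied in this way in \cite{NP}, \cite{Be1} and \cite{FS}; see also \cite[Theorem 18.2]{Be2}. Only this subsection and the next depend on it.

\begin{thm}[Ontaneda]\label{ontaneda}
Let $(B,b)$ be a closed Riemannian manifold such that $\dim B\le4$ or $\mathrm{Wh}(\pi_1B)=0$. For arbitrarily large $R$ there is a compact Riemannian manifold $W$ with $K<0$ and $\partial W=B\sqcup B$, such that each boundary component has a collar isometric to $([R,R+\epsilon)\times B,\ dr^2+e^{2r}b)$ for some $\epsilon>0$.
\end{thm}

\begin{cor}\label{volume}
Let $B$ be a tower. Suppose $\dim B\le4$, or more generally that the hypothesis of Theorem \ref{ontaneda} holds. Then $B$ is a cusp cross-section of a complete manifold of finite volume with $K\le-1$.

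The hypothesis holds in every dimension if $B$ is obtained from a closed manifold with $K\le0$ by successively taking bundles of aspherical surfaces and affine torus bundles.
\end{cor}

\begin{proof}
Rescale the metric of Theorem \ref{tower} so that it is $dr^2+e^{2r}b$ for large $r$. Its curvature is still bounded above by a negative constant. For large $R$, glue a copy of $(-\infty,R]\times B$ to each boundary component of $W$. The result is smooth and complete, and has finite volume by \eqref{decay}. Since $W$ is compact, its curvature is bounded above by a negative constant. Rescale once more.

For the last assertion, recall that the $K$-theoretic Farrell--Jones conjecture with coefficients implies $\mathrm{Wh}(G)=0$ for a torsion-free group $G$. It holds for fundamental groups of closed manifolds with $K\le0$ \cite{W}, and for $3$-manifold groups and virtually polycyclic groups \cite{BFL}. It passes to subgroups. It also passes from a quotient of $G$ to $G$, provided it holds for the preimages of all virtually cyclic subgroups \cite{BFL}. At each step of our tower the quotient is torsion-free, so such a preimage is the fundamental group of the fibre or of a mapping torus of the fibre. This is a subgroup of a $3$-manifold group or is polycyclic. The assertion follows by induction.
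\end{proof}

\subsection{Surface bundles over surfaces}

\begin{cor}\label{four}
Let $B$ be a closed $4$-manifold which fibres over a surface. The following are equivalent.
\begin{enumerate}
\item $B$ is aspherical.
\item $\R\times B$ has a complete metric with $K\le-1$.
\item $B$ is a cusp cross-section of a complete $5$-manifold of finite volume with $K\le-1$.
\end{enumerate}
\end{cor}

\begin{proof}
(3) implies (2) by Lemma \ref{complete}, and (2) implies (1) by the Cartan--Hadamard theorem.

Assume (1). Let $\Sigma$ be the base and $F$ the fibre. They cannot both have finite fundamental group, since $\pi_1B$ is infinite. If $F$ is aspherical, then $\pi_3B\to\pi_3\Sigma$ is onto, so $\pi_3\Sigma=0$ and $\Sigma$ is aspherical. If $\Sigma$ is aspherical, then $\pi_2F\cong\pi_2B=0$ and $F$ is aspherical. So both are aspherical. By Lemma \ref{examples}, $B$ is a tower, and Corollary \ref{volume} gives (3).
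\end{proof}

\begin{question}
Does every closed aspherical $4$-manifold which fibres over the circle have a cusp?
\end{question}

\subsection{Group extensions and CAT(0) dimension}

\begin{cor}\label{groups}
Let $1=G_0<G_1<\cdots<G_m=G$, $m\ge1$, be normal subgroups of $G$. Suppose $G/G_{m-1}$ is the fundamental group of a closed manifold of positive dimension with $K\le0$. Suppose each other factor $G_i/G_{i-1}$ is a closed hyperbolic surface group or a finitely generated free abelian group. Then $G$ is the fundamental group of a tower. It acts freely and properly, by parabolic isometries, on a Hadamard manifold of dimension $\cd G+1$ with $K\le-1$.
\end{cor}

\begin{proof}
Suppose $G/G_i=\pi_1B$ for a tower $B$, and consider the extension
\[
1\to G_i/G_{i-1}\to G/G_{i-1}\to\pi_1B\to1 .
\]
If the kernel is $\pi_1F$ for a hyperbolic surface $F$, then it has trivial center. So the extension is determined by a homomorphism from $\pi_1B$ to $\mathrm{Out}(\pi_1F)=\pi_0\Diff(F)$. The components of $\Diff(F)$ are contractible \cite{EE}, so the extension is realized by an $F$-bundle over $B$.

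If the kernel is $\Z^l$, then the extension is given by an action of $\pi_1B$ on $\Z^l$ and a class in $H^2(\pi_1B;\Z^l)$. Since $B$ is aspherical, the same data classify bundles over $B$ with structure group $\Aff(T^l)=T^l\rtimes GL_l(\Z)$. So the extension is realized by an affine torus bundle.

By Lemma \ref{examples} and induction, $G$ is the fundamental group of a tower. Its dimension is $\cd G$, because it is closed and aspherical. Apply Theorem \ref{tower}.
\end{proof}

For a tower $B$, the dimension $\dim B+1$ is the least possible among Hadamard manifolds, unless $B$ is homotopy equivalent to a closed manifold with $K\le0$. Indeed, a proper action of $\pi_1B$ on a contractible manifold of dimension $\dim B$ is free and co-compact, and there is none in smaller dimension.

For singular spaces we quote two results from \cite[Propositions 3.1 and 4.4]{FSY}. Let $X$ be a proper CAT(0) space of finite covering dimension. First, the centralizer of a parabolic isometry of $X$ leaves invariant all horospheres centered at some point at infinity. Second, if a group with a finite classifying space acts properly on $X$ and leaves all these horospheres invariant, then its cohomological dimension is at most $\dim X-1$.

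\begin{prop}\label{sharp}
Let $G$ be the fundamental group of a tower $B$. Suppose a non-trivial central element $z\in G$ vanishes in $H_1(G;\R)$. Then the least dimension of a proper $\mathrm{CAT}(0)$ space on which $G$ acts properly by isometries is $\dim B+1$.
\end{prop}

\begin{proof}
Theorem \ref{tower} gives an action in this dimension. Conversely, let $G$ act properly on a proper, finite-dimensional CAT(0) space $X$. Since $G$ is torsion-free, $z$ is not elliptic. If $z$ were hyperbolic, then $G$ would preserve the union $Y\times\R$ of its axes and act on the factor $\R$ by translations \cite[II.6.8]{BH}. This would give a homomorphism $G\to\R$ which does not kill $z$. So $z$ is parabolic, and the two quoted results give $\dim B=\cd G\le\dim X-1$.
\end{proof}

By the Gysin sequence, the hypothesis holds for every principal circle bundle over a tower whose real Euler class is not zero.

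\begin{question}
Is the class of groups which act properly on Hadamard manifolds closed under arbitrary extensions?
\end{question}

\subsection{Open surfaces and algebraic varieties}

\begin{prop}\label{open}
Let $U=U_d\to\cdots\to U_0=\{\mathrm{point}\}$, $d\ge1$, be a sequence of bundles. Suppose each $U_j$ is the interior of a bundle $W_j\to U_{j-1}$ of compact surfaces with non-empty boundary and negative Euler characteristic. Then $U$ is a covering space of a tower. In particular $\R\times U$ has a complete metric with $K\le-1$.
\end{prop}

\begin{proof}
We show by induction that there is a covering $\rho_j:U_j\to B_j$ which has a left homotopy inverse $s_j$, where $B_j$ is a tower for $j\ge1$. For $j=0$ take a point.

Let $W'=s_{j-1}^*W_j$, a bundle over $B_{j-1}$, so that $\rho_{j-1}^*W'\cong W_j$. Let $B_j$ be the fibrewise double of $W'$. It is a tower by Lemma \ref{examples}. It is covered by the fibrewise double $DW_j$ of $W_j$.

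Give the fibres of $DW_j$ hyperbolic metrics invariant under the reflection, so that $\partial W_j$ is fibrewise geodesic. Consider the covering of $DW_j$ which corresponds to $\pi_1W_j$. Its fibres are complete hyperbolic surfaces whose convex cores are the fibres of $W_j$. The fibrewise normal exponential map identifies it with $W_j\cup(\partial W_j\times[0,\infty))$, which is diffeomorphic to $U_j$. This defines $\rho_j$.

Folding the double gives a map $B_j\to W'\to W_j$. Its composition with $\rho_j|W_j$ is a bundle map over $s_{j-1}\rho_{j-1}\simeq\mathrm{id}$, hence a homotopy equivalence. So $\rho_j$ has a left homotopy inverse. The last assertion follows from Theorem \ref{tower}.
\end{proof}

By Artin's construction of good neighborhoods \cite{Ar}, with hyperbolic fibres as in Griffiths \cite{Gri}, every smooth complex variety of positive dimension has a non-empty Zariski open subset of this form. These subsets are classically known to be aspherical. We obtain a metric version of that fact.

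\begin{cor}
Every smooth complex variety of positive dimension has a non-empty Zariski open subset $U$ such that $\R\times U$ has a complete Riemannian metric with $K\le-1$.
\end{cor}

\begin{question}
Can $U$ be chosen so that it has itself a complete metric with $K\le0$?
\end{question}

\end{document}
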